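\documentclass[12pt]{amsart}
\usepackage{amssymb}

\let\epsilon\varepsilon
\let\phi=\varphi
\def\opn#1#2{\def#1{\operatorname{#2}}}
\opn\vol{vol} \opn\Ker{Ker} \opn\Coker{Coker} \opn\Spec{Spec}
\opn\conv{conv} \opn\sd{sd}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\F{{\mathcal F}}
\def\cdh{{\mathrm{cdh}}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Nilpotence thresholds for toric cones]{Nilpotence thresholds in the higher $K$-theory of toric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{STATE}

\subsection{Statements}
Let $R$ be a regular ring and $M\subset\ZZ^r$ a normal monoid without nontrivial units. Gubeladze proved that $K_0(R[M])=K_0(R)$ \cite{Gu1}. The corresponding equality fails for $K_1$ \cite{Sr}\cite{Gu2}, and $K_2$-regularity forces a toric variety to be smooth \cite{HH}. The substitute conjectured in \cite{Gu3} concerns the dilations $m\mapsto cm$, $c\in\NN$, and the endomorphisms $c_*$ they induce on
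$$
\tilde K_n(R[M])=K_n(R[M])/K_n(R).
$$
It says that every class is killed by a long enough composite of nontrivial dilations. This was proved by Gubeladze in characteristic $0$ \cite{Gu4}\cite{Gu5}, and by Corti\~nas, Haesemeyer, Walker and Weibel in general \cite{CHWW1}\cite{CHWW3}\cite{CHWW4}.

These theorems do not say how large a dilation is needed. For $\QQ\subset R$, Conjecture 3.1 in \cite{Gu6} predicts a threshold $c(R,M,n)$ beyond which $c_*=0$. One might expect such a threshold to grow with the complexity of the singularity. We show that for cones over smooth projective toric varieties it depends neither on the variety nor on the polarization, and at most polylogarithmically on the dimension.

For a lattice polytope $P\subset\RR^d$ of dimension $d\geq1$ put
$$
M(P)=\{(x,\ell)\ |\ \ell\in\ZZ_+,\ x\in\ell P\cap\ZZ^d\}.
$$
Thus $R[M(P)]$ is the section ring of the polarized toric variety of $P$. If $P$ is simple, i.e., the variety is simplicial, then $P$ has an \emph{index} $q(P)\in\NN$ (see \S\ref{prel}). The index is at most the largest multiplicity of a cone in the fan, and it equals $1$ exactly when $P$ is smooth. We write $\rho(d)$ for the subspace flatness constant (Theorem \ref{flat}). It is $O(\log^3 2d)$ by the work of Reis and Rothvoss \cite{RR}, improved to $O(\log^{3/2}2d)$ in \cite{LRR}.

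\begin{theorem}\label{main}
There is an absolute constant $\kappa$ with the following property. Let $P$ be a simple lattice $d$-polytope, $R$ a regular Noetherian $\QQ$-algebra, and $n\in\NN$. Then $c_*$ is the zero map on $\tilde K_n(R[M(P)])$ and on $NK_n(R[M(P)])$ whenever
$$
c\geq\kappa\, n\big(n+q(P)\rho(d)^2\big).
$$
In particular, for a suitable absolute $\kappa'$, every $c\geq\kappa' n(n+\log^6 2d)$ works for all smooth $d$-polytopes at once.
\end{theorem}

The linear dependence on $q(P)$ cannot be improved, even for $n=1$ and $d=2$. The threshold for $NK_n$ also grows at least linearly with $n$ (Proposition \ref{sharp}).

Theorem \ref{main} is deduced from our second main result, which belongs to the geometry of numbers. For an interior point $p$ of $P$ let
$$
S(P,p)=(P-p)\cap(p-P).
$$
This is the largest symmetric body which fits into $P$ with its center at $p$. If $P$ is smooth, the \emph{depth} of $p$ is its smallest lattice distance to a facet. The definition for simple polytopes is in \S\ref{prel}.

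\begin{theorem}\label{cover}
Let $P$ be a simple lattice $d$-polytope and $p$ an interior point of depth $\lambda$. Then the covering radius of $S(P,p)$ with respect to $\ZZ^d$ is at most
$$
\kappa\Big(\frac{\rho(d)}{\sqrt\lambda}+\frac{\rho(d)^2}{\lambda}\Big),
$$
where $\kappa$ is an absolute constant.
\end{theorem}

No restriction is placed on the number of facets, on their normal vectors, or on the lengths of the edges.

\subsection{The conjectures of Ewald, Nill and Oda.}
Nill's conjecture says that $S(P,p)$ contains a basis of $\ZZ^d$ whenever $P$ is smooth and $p$ is an interior lattice point. The reflexive case is Ewald's conjecture \cite{E}. See \cite{CPS} for both statements and for proofs for special classes of polytopes. Oda's conjecture says that, for $P$ smooth, every lattice point of $\ell P$ is a sum of $\ell$ lattice points of $P$ \cite{O}. Theorem \ref{cover} gives the following for \emph{all} smooth polytopes.

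\begin{corollary}\label{oda}
There is an absolute constant $\kappa$ such that, with $\lambda_d=\kappa\rho(d)^2=O(\log^62d)$, the following hold for every smooth $d$-polytope $P$.
\begin{itemize}
\item[(a)] If $p$ is an interior lattice point of $P$ then $\ZZ^d$ is generated by the lattice points of $\lambda_d\,S(P,p)$. If $p$ has depth $\geq\lambda_d$ then the lattice points of $S(P,p)$ suffice.
\item[(b)] If $z\in\ell P\cap\ZZ^d$ and $z/\ell$ has depth $\geq\lambda_d$ in the smallest face of $P$ containing it, then $z$ is a sum of $\ell$ lattice points of $P$.
\end{itemize}
\end{corollary}

The link with $K$-theory runs in both directions. The map $2_*$ vanishes on $\tilde K_1(\QQ[M(P)])$ for all smooth $P$ if and only if the lattice points of $S(P,p)$ span $\RR^d$ for all smooth $P$ and all interior lattice points $p$ (Proposition \ref{nill}). So the best possible form of Theorem \ref{main} for $n=1$ is equivalent to the spanning form of Nill's conjecture.

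We do not reach that form. We do not prove the conjectures of Ewald, Nill or Oda, we do not remove the factor $\rho(d)^2$, and our $K$-theoretic results are limited to characteristic $0$.

\subsection{Contents.}
In \S\ref{GEOM} we collect the required facts on convex bodies. Theorem \ref{cover} and Corollary \ref{oda} are proved in \S\ref{SLICES}. The idea is to estimate a volume in the dual space by slicing the normal fan. The cells of a slice are small because the edge vectors are integral, and they are few because the vertices are integral. Bounding the number of vertices of a lattice polytope in terms of volume goes back to Andrews \cite{A}. The measure we use is the one which underlies the barycentric coordinates of \cite{WSHD}.

In \S\ref{NIL} we pass from $K$-theory to Hochschild homology, following \cite{CHWW1}\cite{CHWW2}. In \S\ref{CONTR} we bound the nilpotence threshold of a normal monoid by covering radii. Theorem \ref{main} and the lower bounds are proved in \S\ref{POLY}.

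\subsection{Preliminaries.}\label{prel}
The letters $\kappa,\kappa_1,\kappa_2,\ldots$ denote positive absolute constants; $\kappa$ may differ from one statement to another. We write $\NN=\{1,2,\ldots\}$ and $\ZZ_+=\NN\cup\{0\}$.

Let $P$ be a simple lattice $d$-polytope. For a vertex $v$ let $e_{v,1},\ldots,e_{v,d}$ be the primitive vectors along the edges issuing from $v$. The polytope is \emph{smooth} if these form a basis of $\ZZ^d$ for every $v$. An interior point $p$ can be written as
$$
p=v+s_{v,1}e_{v,1}+\cdots+s_{v,d}e_{v,d},\qquad s_{v,j}>0.
$$
The \emph{depth} of $p$ is $\min_{v,j}s_{v,j}$.

Let $a_{v,j}$ be the primitive inner normal of the facet through $v$ which does not contain the $j$th edge. The \emph{index} is $q(P)=\max_{v,j}\la a_{v,j},e_{v,j}\ra$.

A face of $P$ is regarded as a simple lattice polytope in its own affine span.

\section{Covering radii}\label{GEOM}

Let $L$ be a lattice, $S\subset\RR\otimes L$ a symmetric convex body, and $\|\cdot\|$ the norm with unit ball $S$. The \emph{covering radius} $\mu(S)$ is the smallest $\mu$ such that $L+\mu S=\RR\otimes L$. By making one choice in each coset of $L$ we obtain a \emph{rounding map}
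$$
r\colon\RR\otimes L\to L,\qquad r(0)=0,\quad r(y+u)=r(y)+u\ \ (u\in L),\quad\|r(y)-y\|\leq\mu(S).
$$

\begin{lemma}\label{gen}
If $t>2\mu(S)$ then $L$ is generated by $L\cap tS$.
\end{lemma}

\begin{proof}
For $u\in L$ divide the segment $[0,u]$ into pieces of length at most $t-2\mu(S)$ and apply $r$ to the division points.
\end{proof}

\begin{lemma}\label{symm}
For every convex body $D\subset\RR^k$ there is a point $b$ such that
$$
\vol\big((D-b)\cap(b-D)\big)\geq2^{-k}\vol D.
$$
\end{lemma}

\begin{proof}
The function $x\mapsto\vol(D\cap(x-D))$ has integral $(\vol D)^2$ and is supported on $2D$. So it is at least $2^{-k}\vol D$ at some point $x=2b$.
\end{proof}

The polar of a symmetric convex body $E\subset\RR^k$ is denoted by $E^\circ$. The inequalities of Bourgain--Milman and Blaschke--Santal\'o (see \cite{AGM}) give
\begin{equation}\label{santalo}
(\kappa_1/k)^k\leq\vol(E)\vol(E^\circ)\leq(2\pi e/k)^k.
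\end{equation}

The next theorem, in the formulation of Kannan and Lov\'asz \cite{KL}, converts volume estimates into covering estimates.

\begin{theorem}[Reis--Rothvoss \cite{RR}]\label{flat}
Let $\rho(d)\geq1$ be the smallest number such that, for all $d'\leq d$ and all symmetric convex bodies $S\subset\RR^{d'}$,
$$
\mu(S)\leq\rho(d)\max_\phi\big(\vol\phi(S)\big)^{-1/k}.
$$
Here $\phi$ runs over the surjective homomorphisms $\ZZ^{d'}\to\ZZ^k$, $k\geq1$, extended $\RR$-linearly. Then $\rho(d)\leq\kappa\log^32d$.
\end{theorem}

\section{Slices of the normal fan}\label{SLICES}

In this section $P$ is a simple lattice $d$-polytope, $p$ is an interior point of depth $\lambda$, $S=S(P,p)$, and $\mu=\mu(S)$. We prove the following estimate, in which the dimension $d$ does not occur.

\begin{theorem}\label{proj}
For every surjection $\phi\colon\ZZ^d\to\ZZ^k$, $k\geq1$, one has
$$
\big(\vol\phi(S)\big)^{-1/k}\leq\kappa\sqrt{\frac{1+\mu}{\lambda}}.
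$$
\end{theorem}

\begin{proof}
{\it Step 1.} We work in the space dual to $\RR^d$. Put
$$
h(m)=\max_{x\in P}\la m,x-p\ra .
$$
This function is convex, positively homogeneous, and positive away from $0$. In particular it is subadditive. The outer normal cone $\sigma_v$ of a vertex $v$ is defined by the inequalities $t_{v,j}(m):=-\la m,e_{v,j}\ra\geq0$, and on this cone
\begin{equation}\label{hcone}
h(m)=\la m,v-p\ra=\sum_{j=1}^ds_{v,j}\,t_{v,j}(m).
\end{equation}
Put $Z=\int e^{-2h}$, and let $\nu$ be the probability measure with density $e^{-2h}/Z$.

The support function of an intersection is the infimal convolution of the support functions. So the support function of $S$ is
$$
H(w)=\min_{m'}\big(h(m'+w)+h(m')\big).
$$
Consider $g(w)=\int e^{-h(m)-h(m+w)}\,dm$. If the minimum above is attained at $m'$, then
$$
h(m+m')+h(m+m'+w)\leq2h(m)+H(w).
$$
Substituting $m+m'$ for $m$ in the integral we get
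\begin{equation}\label{auto}
g(w)\geq Ze^{-H(w)}.
\end{equation}

The transpose of $\phi$ identifies the dual of $\RR^k$ with a subspace $W$ of our dual space. We use this identification to measure volumes in $W$ and in its cosets. The cosets will be called \emph{slices}. Put
$$
Q=\phi(S),\qquad U=kQ^\circ=\{w\in W\ |\ H(w)\leq k\}.
$$
For a slice $\xi$ put
$$
h_\xi=\min_\xi h,\qquad B_\xi=\{m\in\xi\ |\ h(m)\leq h_\xi+k\},\qquad Z_\xi=\int_\xi e^{-2h}.
$$
Then
\begin{equation}\label{zxi}
Z_\xi\geq e^{-2h_\xi-2k}\vol B_\xi.
\end{equation}
A $\nu$-random point lies in a random slice, whose distribution has density $Z_\xi/Z$. Probabilities of sets of slices refer to this distribution. The conditional measure on $\xi$ is $\nu_\xi$, with density $e^{-2h}/Z_\xi$.

{\it Step 2.} Put $\beta_\xi=\max_{y\in\xi}\vol\big(B_\xi\cap(y+U)\big)$. We claim that, with probability at least $e^{-3k}/8$,
\begin{equation}\label{large}
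\beta_\xi\geq\tfrac18e^{-3k}\vol U.
\end{equation}

Let $s\geq0$ and $\theta=\max(1,s/k)$. By convexity, the set $\{m\in\xi\ |\ h(m)\leq h_\xi+s\}$ lies in the image of $B_\xi$ under the homothety of ratio $\theta$ centered at a minimum point of $h|_\xi$. So this set has volume at most $\theta^k\vol B_\xi$. Since $U/\theta\subset U$, it meets every translate of $U$ in volume at most $\theta^k\beta_\xi$. Also,
$$
\int_0^\infty e^{-s}\max(1,s/k)^k\,ds\leq1+k!/k^k\leq2.
$$
Integrating over the level sets we find, for every $m\in\xi$,
$$
\int_\xi e^{-h}\leq2e^{-h_\xi}\vol B_\xi,\qquad\int_{m+U}e^{-h}\leq2e^{-h_\xi}\beta_\xi.
$$
Together with (\ref{auto}) and (\ref{zxi}) this gives
$$
Ze^{-k}\vol U\leq\int_Ug(w)\,dw=\int\!d\xi\int_\xi e^{-h(m)}\Big(\int_{m+U}e^{-h}\Big)dm\leq4e^{2k}\int\beta_\xi Z_\xi\,d\xi.
$$
Thus the mean of $\beta_\xi$ is at least $\frac14e^{-3k}\vol U$. Since $\beta_\xi\leq\vol U$, the claim follows.

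{\it Step 3.} For each vertex $v$ choose a set $J_v$ of $k$ indices such that the vectors $\phi(e_{v,j})$, $j\in J_v$, are linearly independent. For $m$ in the interior of $\sigma_v$ put
$$
\tau(m)=\sum_{j\in J_v}s_{v,j}\,t_{v,j}(m).
$$
The vectors $\phi(e_{v,j})$, $j\in J_v$, are integral, so their determinant has absolute value at least $1$. Hence the affine bijection $(t_{v,j})_{j\in J_v}\colon\xi\to\RR^k$ does not decrease volumes. Therefore, for every slice,
\begin{equation}\label{cell}
\vol\{m\in\xi\cap\operatorname{int}\sigma_v\ |\ \tau(m)\leq8k\}\leq\frac{(8k)^k}{k!\,\lambda^k}\leq\Big(\frac{8e}\lambda\Big)^k.
\end{equation}

By (\ref{hcone}), under the measure $\nu$ conditioned on $\sigma_v$ the functions $2s_{v,j}t_{v,j}$ are independent standard exponential variables. So $\int e^\tau d\nu=2^k$, and hence $\nu(\tau>8k)\leq2^ke^{-8k}$. It follows that the inequality
\begin{equation}\label{good}
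\nu_\xi(\tau>8k)\leq\tfrac14
\end{equation}
fails with probability at most $4\cdot2^ke^{-8k}$, which is less than $e^{-3k}/8$.

Almost every slice also has the following two properties.
\begin{itemize}
\item[(i)] It meets the boundaries of the cones $\sigma_v$ in a set of volume $0$.
\item[(ii)] The map $\phi$ is injective on the set of those vertices $v$ for which $\sigma_v$ meets the slice.
\end{itemize}
Property (i) follows from Fubini's theorem. For (ii), assume $v\neq v'$ and $\phi(v)=\phi(v')$. The nonzero linear form $\la-,v-v'\ra$ is constant on slices. It is nonnegative on $\sigma_v$ and nonpositive on $\sigma_{v'}$. So it vanishes on every slice meeting both cones, and such slices form a null set.

By Step 2 we can now fix a slice $\xi$ satisfying (\ref{large}), (\ref{good}), (i) and (ii).

{\it Step 4.} Apply Lemma \ref{symm} to an intersection $D=B_\xi\cap(y+U)$ of volume $\beta_\xi$. We obtain a point $b\in\xi$ and a symmetric convex body $E=(D-b)\cap(b-D)\subset W$ such that
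\begin{equation}\label{E}
b+E\subset B_\xi,\qquad E\subset U,\qquad\vol E\geq\tfrac182^{-k}e^{-3k}\vol U.
\end{equation}
The second inclusion holds because $2E\subset D-D\subset2U$.

Let $\nabla(m)\in\RR^k$ be the gradient of $h|_\xi$ at $m$. By (\ref{hcone}), it equals $\phi(v)-\phi(p)$ when $m$ is interior to $\sigma_v$. Put
$$
\Gamma(m)=k+\la m-b,\nabla(m)\ra.
$$
For $u\in E$ convexity gives
$$
h_\xi+k\geq h(b+u)\geq h(m)+\la b+u-m,\nabla(m)\ra .
$$
Since $h(m)\geq h_\xi$, we get $\la u,\nabla(m)\ra\leq\Gamma(m)$. In particular, $\Gamma\geq0$.

Integration by parts on $\xi$ yields $\int\la m-b,\nabla(m)\ra\,d\nu_\xi=k/2$. So $\Gamma$ has mean $3k/2$, and $\nu_\xi(\Gamma>6k)\leq\frac14$. In view of (\ref{good}), the set
$$
G=\{m\in\xi\ |\ \tau(m)\leq8k,\ \Gamma(m)\leq6k\}
$$
satisfies $\nu_\xi(G)\geq\frac12$. By (\ref{zxi}) the density of $\nu_\xi$ is at most $e^{2k}/\vol B_\xi$. Hence
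\begin{equation}\label{G}
\vol G\geq\tfrac12e^{-2k}\vol B_\xi\geq\tfrac12e^{-2k}\vol E.
\end{equation}

{\it Step 5.} Let $N$ be the number of cones $\sigma_v$ whose interior meets $G$. On $G$ we have $\nabla(m)\in6kE^\circ$. So by (ii), $N$ is at most the number of points of $\ZZ^k$ in $\phi(p)+6kE^\circ$.

Since $\ZZ^k+\mu Q=\RR^k$, the body $\mu Q$ contains a measurable fundamental domain of $\ZZ^k$. Moreover, $E\subset U$ implies $Q\subset kE^\circ$. Using (\ref{santalo}) we get
$$
N\leq\vol(6kE^\circ+\mu Q)\leq\big((6+\mu)k\big)^k\vol E^\circ\leq\frac{\big(2\pi e(6+\mu)\big)^k}{\vol E}.
$$
By (\ref{cell}) and (i) we have $\vol G\leq N(8e/\lambda)^k$. Comparison with (\ref{G}) shows that
$$
(\vol E)^2\leq\big(\kappa_2(1+\mu)/\lambda\big)^k.
$$
Finally, (\ref{santalo}) gives $\vol U=k^k\vol Q^\circ\geq\kappa_1^k/\vol Q$. So (\ref{E}) implies $\vol E\geq\kappa_3^k/\vol Q$. The two bounds for $\vol E$ prove the theorem.
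\end{proof}

{\it Proof of Theorem \ref{cover}.} Theorems \ref{flat} and \ref{proj} give $\mu^2\leq a(1+\mu)$ with $a=\kappa^2\rho(d)^2/\lambda$. This implies $\mu\leq\sqrt a+a$. \qed

\medskip
{\it Proof of Corollary \ref{oda}.} By Theorem \ref{cover} we can choose $\lambda_d=\kappa\rho(d)^2$ so that, in all dimensions $\leq d$,
\begin{itemize}
\item $\mu(S(P,p))<\lambda_d/2$ at depth $\geq1$,
\item $\mu(S(P,p))<1/2$ at depth $\geq\lambda_d$.
\end{itemize}
An interior lattice point of a smooth polytope has depth $\geq1$. So (a) follows from Lemma \ref{gen}.

For (b), replace $P$ by the smallest face containing $p=z/\ell$; the case of a vertex is trivial. Put $y_j=r(jp)$ for $j\in[0,\ell]$, where $r$ is a rounding map for $S(P,p)$. Then $y_0=0$, $y_\ell=z$, and $y_j-y_{j-1}\in p+S(P,p)\subset P$. \qed

\section{Nil-groups of normal monoids}\label{NIL}

In this section and the next one $M=C\cap\ZZ^r$ for a pointed rational polyhedral cone $C$, and $A=\QQ[M]$. The monomial corresponding to $m\in M$ is $x^m$. For $z\in M$ let $L_z$ be the group of lattice points in the linear span of the smallest face of $C$ containing $z$.

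The Hochschild complex of $A$ over $\QQ$ is graded by $M$. Its component of weight $z$ is the rational chain complex of a simplicial set $\mathcal B_z$, whose $j$-simplices are the tuples
$$
(m_0,\ldots,m_j)\in M^{j+1},\qquad m_0+\cdots+m_j=z.
$$
All the $m_i$ lie in $L_z$. We have the maps
$$
\epsilon_{j,z}\colon HH_j(A)_z\to\Lambda^j(\QQ\otimes L_z),\qquad(m_0,\ldots,m_j)\mapsto m_1\wedge\cdots\wedge m_j.
$$
The dilation $c_*$ sends weight $z$ to weight $cz$. On the exterior power it acts as multiplication by $c^j$. Put
$$
T_n=\bigoplus_{z\in M}\big(\Ker\epsilon_{n-1,z}\oplus\Coker\epsilon_{n,z}\big),\qquad n\in\NN.
$$

We use the following results of Corti\~nas, Haesemeyer, Walker and Weibel. Hochschild homology and differential forms are taken over $\QQ$. For a finitely generated $\QQ$-algebra $B$ let $\F(B)$ be the homotopy fiber of the map from the Hochschild complex of $B$ to its cdh hypercohomology.

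\begin{theorem}\label{chww}
\
\begin{itemize}
\item[(a)] \cite[Proposition 4.1]{CHWW2} There is a natural isomorphism
$$
NK_n(B)\cong H_{n-1}(\F(B))\otimes t\QQ[t].
$$
\item[(b)] \cite[Lemma 3.4]{CHWW2} The group $H_{n-1}(\F(B))$ is naturally the direct sum of the kernel of $HH_{n-1}(B)\to H^0_\cdh(B,\Omega^{n-1})$, the cokernel of $\Omega^n_B\to H^0_\cdh(B,\Omega^n)$, and the groups $H^{i-n}_\cdh(B,\Omega^i)$ for $i>n$.
\item[(c)] \cite[Theorem 4.1]{CHWW1} One has $H^i_\cdh(A,\Omega^j)=0$ for $i>0$. Restriction to the torus identifies $H^0_\cdh(A,\Omega^j)$ with $\bigoplus_{z\in M}x^z\Lambda^j(\QQ\otimes L_z)$, where a lattice vector $u$ stands for $dx^u/x^u$.
\end{itemize}
\end{theorem}

Up to the factor $j!$, the map $\epsilon_{j,z}$ is the weight $z$ component of $HH_j(A)\to H^0_\cdh(A,\Omega^j)$. Hence $H_{n-1}(\F(A))=T_n$ for $n\geq1$, compatibly with dilations, and $H_{n-1}(\F(A))=0$ for $n\leq0$.

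\begin{lemma}\label{reduce}
Assume $c_*$ vanishes on $T_1,\ldots,T_n$. Then it vanishes on $NK_n(R[M])$ and on $\tilde K_n(R[M])$ for every regular Noetherian $\QQ$-algebra $R$.
\end{lemma}

\begin{proof}
By Popescu's theorem \cite{P} and the continuity of $K$-theory we can assume that $R$ is smooth over $\QQ$. The cdh cohomology of $\Omega^i$ agrees with the Zariski cohomology on smooth schemes \cite[\S2]{CHW}. So it is computed by any cdh hypercover by smooth schemes. If $X_\bullet$ is such a hypercover of $\Spec A$ then $X_\bullet\times\Spec R$ is one of $\Spec R[M]$. The K\"unneth formulas for differential forms and for Hochschild homology now show that the external product
$$
HH(R)\otimes\F(A)\to\F(R[M])
$$
is a quasi-isomorphism. It is natural in $A$. By Theorem \ref{chww}(a),
$$
NK_n(R[M])\cong\bigoplus_{i=0}^{n-1}\Omega^i_R\otimes T_{n-i}\otimes t\QQ[t],
$$
and $c_*$ vanishes on this group.

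For $\tilde K_n$ we use Weibel's homotopy trick. Choose a homomorphism $\deg\colon M\to\ZZ_+$ which is positive on $M\setminus\{0\}$, and define $w\colon R[M]\to R[M][t]$ by $x^m\mapsto x^mt^{\deg m}$. Regard $\tilde K_n(R[M])$ as the kernel of the augmentation. Then $w_*$ maps it to $NK_n(R[M])$. The dilation of $R[M]$ is the composite of $w$, the dilation of $R[M][t]$ fixing $t$, and the evaluation at $t=1$. So it vanishes on $\tilde K_n(R[M])$.
\end{proof}

\section{Contraction of cycles}\label{CONTR}

Write $y\leq y'$ if $y'-y\in C$. For $z\in M\setminus\{0\}$ the set
$$
S_z=\{u\ |\ -z\leq u\leq z\}
$$
is a symmetric convex body in $\RR\otimes L_z$. Let $\mu_z$ be its covering radius with respect to $L_z$.

\begin{theorem}\label{crit}
Let $n\in\NN$ and assume $\mu_z\leq\mu$ for all $z\in M\setminus\{0\}$. If
$$
c\geq4(n+1)(n+\mu)
$$
then $c_*$ vanishes on $NK_n(R[M])$ and on $\tilde K_n(R[M])$ for every regular Noetherian $\QQ$-algebra $R$.
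\end{theorem}

We need two lemmas. In both of them $z\in M\setminus\{0\}$ is fixed, $L=L_z$, and $\|\cdot\|$ is the norm with unit ball $S_z$. The first lemma adapts the usual contraction of Vietoris--Rips complexes.

\begin{lemma}\label{contract}
Let $a,j\in\NN$, $t=\lceil a+2\mu_z\rceil$, and $\alpha\in\Ker\epsilon_{j,az}$. Then $x^{bz}\alpha=0$ for every integer $b$ with $a+b\geq(j+2)t$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $\mathcal E$ be the complex of $\QQ$-vector spaces which has the tuples $(y_0,\ldots,y_i)\in L^{i+1}$ as a basis in degree $i$. The differential is the alternating sum of deletions. The group $L$ acts by simultaneous translations, and a subscript $L$ will denote coinvariants. The complex $\mathcal E_L$ computes the rational homology of the group $L$. So the map
$$
(y_0,\ldots,y_i)\mapsto(y_1-y_0)\wedge\cdots\wedge(y_i-y_{i-1})
$$
induces an isomorphism $H_i(\mathcal E_L)\cong\Lambda^i(\QQ\otimes L)$.

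For $s\in\NN$ consider the $L$-stable subcomplexes $\mathcal Y^s\subset\mathcal V^s\subset\mathcal E$, where
\begin{itemize}
\item $\mathcal V^s$ is spanned by the tuples of diameter $\leq s$,
\item $\mathcal Y^s$ is spanned by the tuples with $y_0\leq y_1\leq\cdots\leq y_i\leq y_0+sz$.
\end{itemize}
The substitution $m_0=y_0+sz-y_i$, $m_l=y_l-y_{l-1}$ identifies $\mathcal Y^s_L$ with the Hochschild complex in weight $sz$. The inclusion $\mathcal Y^a\subset\mathcal Y^{a+b}$ then induces multiplication by $x^{bz}$, and $\mathcal Y^a\subset\mathcal E$ induces $\epsilon_{j,az}$.

So we can regard $\alpha$ as a cycle in $\mathcal Y^a_L$ with $\alpha=\partial\gamma$ for a chain $\gamma$ in $\mathcal E_L$. We must show that $\alpha$ bounds in $\mathcal Y^{(j+2)t}_L$.

{\it Step 2.} We first show that $\alpha$ bounds in $\mathcal V^t_L$. Allow the entries of the tuples to lie in $\RR\otimes L$, and regard the tuples as affine simplices. Let $\sd$ be the barycentric subdivision operator, and let $\Theta_N$ be the standard chain homotopy between the identity and $\sd^N$ \cite[Proposition 2.21]{Ha}. Both commute with translations. Both send a simplex to a combination of simplices contained in it. In the coinvariants we have
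$$
\alpha=\partial(\sd^N\gamma+\Theta_N\alpha).
$$
For $N$ large all the simplices in the brackets have diameter $\leq a$.

Now apply a rounding map to the entries. This is an $L$-equivariant chain map. It fixes $\alpha$ and increases diameters by at most $2\mu_z$. Thus $\alpha=\partial\gamma'$ with $\gamma'$ in $\mathcal V^t_L$.

{\it Step 3.} For a chain $\omega$ of degree $i-1$ and a point $y\in L$, let $\omega*y$ be $(-1)^i$ times the chain obtained by appending $y$ to each tuple of $\omega$. If $\omega$ is a reduced cycle then $\partial(\omega*y)=\omega$.

Define $\Psi$ on $\mathcal V^t$ and $D$ on $\mathcal Y^a\subset\mathcal V^t$ by induction on the degree. In degree $0$ let $\Psi$ be the identity and $D=0$. For $\sigma=(y_0,\ldots,y_i)$, $i\geq1$, put
\begin{align*}
\Psi\sigma&=(\Psi\partial\sigma)*(y_0+itz),\\
D\sigma&=(\sigma-\Psi\sigma-D\partial\sigma)*\big(y_0+(i+1)tz\big).
\end{align*}
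These maps are $L$-equivariant, $\Psi$ is a chain map, and $\partial D+D\partial=1-\Psi$ on $\mathcal Y^a$.

Since $\sigma$ has diameter $\leq t$, we have $y_l\leq y_{l'}+tz$ for all $l,l'$. By induction, $\Psi\sigma$ is a combination of nondecreasing tuples whose entries have the form $y_l+stz$ with $0\leq s\leq i$. The same holds for $D\sigma$ with $0\leq s\leq i+1$. Hence $\Psi\sigma\in\mathcal Y^{(i+1)t}$ and $D\sigma\in\mathcal Y^{(i+2)t}$. Therefore
$$
\alpha=\partial(\Psi\gamma'+D\alpha)
$$
is a boundary in $\mathcal Y^{(j+2)t}_L$.
\end{proof}

\begin{lemma}\label{factor}
If $c\geq j\geq1$ and $\alpha\in HH_j(A)_z$ then $c_*\alpha=x^{(c-j)z}\alpha'$ for some $\alpha'\in HH_j(A)_{jz}$.
\end{lemma}

\begin{proof}
Componentwise addition defines commutative and associative pairings $\mathcal B_w\times\mathcal B_{w'}\to\mathcal B_{w+w'}$. The dilation $\mathcal B_z\to\mathcal B_{cz}$ is the diagonal $\mathcal B_z\to(\mathcal B_z)^c$ followed by addition. By the K\"unneth formula, $c_*\alpha$ is a sum of products of $c$ homogeneous classes in $H_*(\mathcal B_z;\QQ)$, of total degree $j$. In each product at least $c-j$ factors have degree $0$. These factors are scalar multiples of $x^z$, because $\mathcal B_z$ has a single vertex.
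\end{proof}

{\it Proof of Theorem \ref{crit}.} The bound increases with $n$. So by Lemma \ref{reduce} it is enough to show that $c_*$ vanishes on $T_n$. The weight $0$ part of $T_n$ is zero. Fix $z\neq0$.

Let $j=n-1$ and $\alpha\in\Ker\epsilon_{j,z}$. If $j=0$ then $\alpha=0$. Otherwise write $c_*\alpha=x^{(c-j)z}\alpha'$ as in Lemma \ref{factor}. Then
$$
\epsilon_{j,jz}(\alpha')=\epsilon_{j,cz}(c_*\alpha)=c^j\epsilon_{j,z}(\alpha)=0.
$$
We have $(j+2)\lceil j+2\mu_z\rceil\leq(n+1)(n+2\mu)\leq c$. So Lemma \ref{contract} with $a=j$ gives $c_*\alpha=0$.

It remains to show that $\Coker\epsilon_{n,cz}=0$. Put $t=\lceil2\mu_z+1\rceil$. By Lemma \ref{gen} the elements
$$
tz+u,\qquad u\in L_z\cap tS_z,
$$
span $\QQ\otimes L_z$. They lie in $M$ and are $\leq2tz$. Let $m_1,\ldots,m_n$ be any of them. Since $2nt\leq4n(\mu+1)\leq c$, the element $m_0=cz-m_1-\cdots-m_n$ lies in $M$. The K\"ahler form $x^{m_0}dx^{m_1}\wedge\cdots\wedge dx^{m_n}$ has weight $cz$ and maps to $m_1\wedge\cdots\wedge m_n$. Such products span $\Lambda^n(\QQ\otimes L_z)$, and $HH_n(A)\to\Omega^n_A$ is surjective. \qed

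\section{Polytopal monoids}\label{POLY}

{\it Proof of Theorem \ref{main}.} By Theorem \ref{crit} it suffices to show that
$$
\mu_z\leq\kappa\,q(P)\rho(d)^2
$$
for every nonzero $z=(y,\ell)\in M(P)$. Let $F$ be the face of $P$ such that $y$ lies in the relative interior of $\ell F$. If $F$ is a vertex then $\mu_z\leq\frac12$. So assume $\dim F>0$.

Let $v$ be a vertex of $F$. Then $y-\ell v$ is a positive combination of those $e_{v,j}$ which are parallel to $F$. The coefficient of $e_{v,j}$ is
$$
\frac{\la a_{v,j},y-\ell v\ra}{\la a_{v,j},e_{v,j}\ra}\geq\frac1{q(P)},
$$
because the numerator is a positive integer. So $y$ has depth $\geq1/q(P)$ in the simple lattice polytope $\ell F$. By Theorem \ref{cover}, $\mu(S(\ell F,y))\leq2\kappa\,q(P)\rho(d)^2$, with $\kappa$ as in that theorem.

Call the last coordinate the degree. The degree $0$ section of $S_z$ is $S(\ell F,y)$. The degree maps $L_z$ onto $\ZZ$, and its kernel is the lattice of vectors parallel to $F$. Any point of $\RR\otimes L_z$ can be moved to an integral degree by adding $\theta z$ with $|\theta|\leq\frac12$, and $z\in S_z$. It can then be moved to $L_z$ within that degree. Hence
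$$
\mu_z\leq\tfrac12+\mu(S(\ell F,y)),
$$
and we are done. \qed

\medskip
For $n=1$ there is an exact criterion. Call $m\in M$ a \emph{divisor} of $z$ if $m\leq z$.

\begin{lemma}\label{K1}
Let $M$ be as in \S\ref{NIL}. Then $c_*$ vanishes on $\tilde K_1(\QQ[M])$ if and only if, for every $z\in M$, the divisors of $cz$ span $\QQ\otimes L_z$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.6]{CHW} and \cite[Lemma 3.8]{CHWW2} there is a natural exact sequence
$$
0\to\tilde K_0(A)\to T_1\to\tilde K_1(A)\to0,
$$
and $\tilde K_0(A)=0$ by \cite{Gu1}. The weight $z$ part of $T_1$ is the quotient of $\QQ\otimes L_z$ by the span of the divisors of $z$. The dilation is induced by multiplication by $c$ on $\QQ\otimes L_z$. So it maps the weight $z$ part onto the weight $cz$ part.
\end{proof}

\begin{proposition}\label{sharp}
\
\begin{itemize}
\item[(a)] For every $q\geq2$ there is a lattice triangle $P$ of index $q$ such that $c_*\neq0$ on $\tilde K_1(\QQ[M(P)])$ for all $c<q$.
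\item[(b)] If $P=[0,2]^d$ and $2\leq n\leq d+1$ then $c_*\neq0$ on $NK_n(\QQ[M(P)])$ for all $c<n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $e_1=(1,0)$, $e_2=(-1,q)$, and $P=\conv(0,2e_1,2e_2)$. The determinant of the primitive edge vectors is $\pm q$ at the origin and divides $q$ at the other vertices. So $q(P)=q$. The point $y=(0,1)=(e_1+e_2)/q$ is interior to $P$. Put $z=(y,1)$.

A divisor of $cz$ has the form $(s_1e_1+s_2e_2,\ell)$ with $0\leq s_1,s_2\leq c/q<1$. Its first coordinate $s_1-s_2$ is an integer, so it is $0$. Thus the divisors of $cz$ do not span $\QQ^3$, and Lemma \ref{K1} applies.

(b) Let $z=((1,\ldots,1),1)$. The weight $cz$ has degree $c<n$. So in every $n$-simplex of $\mathcal B_{cz}$ one of $m_1,\ldots,m_n$ is zero. Hence $\epsilon_{n,cz}=0$, and likewise $\epsilon_{n,z}=0$. Both cokernels equal $\Lambda^n\QQ^{d+1}\neq0$, and $c_*$ acts between them as multiplication by $c^n$. Now use Theorem \ref{chww}.
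\end{proof}

\begin{proposition}\label{nill}
The following are equivalent.
\begin{itemize}
\item[(a)] The map $2_*$ vanishes on $\tilde K_1(\QQ[M(P)])$ for every smooth polytope $P$.
\item[(b)] For every smooth polytope $P\subset\RR^d$ and every interior lattice point $p$, the lattice points of $S(P,p)$ span $\RR^d$.
\end{itemize}
\end{proposition}

\begin{proof}
The divisors of $2z$ are the elements $z+u$ with $u\in L_z\cap S_z$, and $z\in S_z$. So by Lemma \ref{K1}, (a) says that $L_z\cap S_z$ always spans $\QQ\otimes L_z$.

Assume (b), and let $z=(y,\ell)$ and $F$ be as in the proof of Theorem \ref{main}. The polytope $\ell F$ is smooth. So the lattice points of $S(\ell F,y)$, together with $z$, span $\QQ\otimes L_z$.

Conversely, let $z=(p,1)$. The only lattice points of $S_z$ of nonzero degree are $\pm z$. So (a) forces the lattice points of $S(P,p)$ to span $\RR^d$.
\end{proof}

The dimension enters our estimates only through Theorem \ref{flat}. This suggests the following question.

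\begin{question}
Is $\mu(S(P,p))$ bounded by an absolute constant when $P$ is smooth and $p$ is an interior lattice point?
\end{question}

By the proof of Theorem \ref{main}, a positive answer would make the nilpotence threshold for cones over smooth projective toric varieties depend on $n$ alone.

\end{document}
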